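\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HS}{\mathcal{HS}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\Sch}{\mathscr{S}}
\newcommand{\Lpq}{L^{p,q}_m}

\title[The Correspondence Principle for Operators]{A Short Proof of the Correspondence Principle for Coorbit Spaces of Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D\"orfler, Luef, McNulty and Skrettingland that the coorbit spaces of operators do not depend on the admissible window, and that the operator Short-Time Fourier Transform identifies them with reproducing kernel Banach spaces. Testing the transform against a Gaussian gives a pointwise lower bound which holds for every window. This bound replaces the inversion formula for operator windows and the change of window calculus. The rest is a computation with rank one operators. The proof covers all exponents and weights of the original theorem, and uses only the scalar forms of Moyal's identity and Young's inequality.
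\end{abstract}

\maketitle

\section{Introduction}

Feichtinger's modulation spaces $M^{p,q}_m(\R^d)$ \cite{Fe} consist of the tempered distributions whose Short-Time Fourier Transform (STFT) lies in a weighted mixed-norm space $\Lpq(\R^{2d})$. As coorbit spaces \cite{FG,Gr} they have two basic properties: all admissible windows define the same space, and the STFT maps this space onto the solutions of a twisted convolution equation. The second property is known as the correspondence principle.

In \cite{Sk}, Skrettingland showed that certain nuclear operators can serve as windows for these spaces, and in \cite{GZ} Guo and Zhao characterised the bounded operators which can do so. In \cite{DLMS}, D\"orfler, Luef, McNulty and Skrettingland let the argument be an operator as well, and studied the transform
\begin{align*}
 \V_S T(z) := S^*\pi(z)^*T, \qquad z\in\R^{2d},
\end{align*}
where $\pi(z)$ is a time-frequency shift. Write $\HS$ for the Hilbert-Schmidt operators, $\mathfrak{S}'$ for the operators with tempered kernel, and $S_0=\varphi_0\otimes\varphi_0$ for the projection onto the Gaussian. The admissible windows and the operator coorbit spaces are
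\begin{align*}
 \A_v &:= \{S\in\HS : \V_S S\in L^1_v(\R^{2d};\HS)\},\\
 \M^{p,q}_m &:= \{T\in\mathfrak{S}' : \V_{S_0}T\in \Lpq(\R^{2d};\HS)\},
\end{align*}
with $\|T\|_{\M^{p,q}_m}:=\|\V_{S_0}T\|_{\Lpq}$ and $\M^1_v:=\M^{1,1}_v$. Our subject is the main theorem of \cite{DLMS}, Theorem 1.3 there. We state it together with the independence of the window (Corollary 5.14, Proposition 5.13 and Theorem 5.19 in the arXiv version).

\begin{theorem}\label{main}
Let $v$ be an even sub-multiplicative weight of polynomial growth, let $m$ be $v$-moderate, and let $1\le p,q\le\infty$.
\begin{enumerate}
\item[(i)] $\A_v=\M^1_v$.
\item[(ii)] Let $S\in\A_v$ be non-zero. An operator $T\in\mathfrak{S}'$ belongs to $\M^{p,q}_m$ if and only if $\V_ST\in\Lpq(\R^{2d};\HS)$, and $\|\V_ST\|_{\Lpq}$ is an equivalent norm on $\M^{p,q}_m$.
\item[(iii)] If moreover $\|S\|_{\HS}=1$, then for this norm $T\mapsto\V_ST$ is an isometric isomorphism of Banach spaces
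\begin{align*}
 \M^{p,q}_m\cong\{\Psi\in\Lpq(\R^{2d};\HS):\Psi=\Psi\natural\V_SS\}.
\end{align*}
\end{enumerate}
\end{theorem}

The proof in \cite{DLMS} is modelled on the function case. Werner's quantum harmonic analysis \cite{We} gives an inversion formula $\V_S^*\V_S=I$ and a product rule $\V_QT\natural\V_SR=\langle R,Q\rangle\V_ST$ on $\HS$. The adjoint $\V_S^*$ and both formulas are then extended beyond $\HS$, and the window is changed in both directions. Part (i) needs a further argument, with a third window when $\langle S,S_0\rangle=0$. For function arguments the extension is written out in \cite{Sk} and \cite[Section 3.2]{GZ}. In the latter it takes a weak* approximation, and the upper estimate is obtained from Khinchin's inequality. More recently the spaces have been described in \cite{DKLM} by means of the localised g-frames of \cite{KB}. That work quotes the theorem from \cite{DLMS}, and we know of no other proof of it.

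Our proof does not construct $\V_S^*$, and needs neither extended formula. It compares the transform directly with the scalar function
\begin{align*}
 \rho_T(a):=\|T^*\pi(a)\varphi_0\|_{L^2},
\end{align*}
whose $\Lpq$ norm is $\|T\|_{\M^{p,q}_m}$. With $\gamma(z)=e^{-\pi|z|^2/2}$, one application of Moyal's identity gives
\begin{align*}
 \rho_S(b)\,\rho_T(a)\le\int_{\R^{2d}}\gamma(a-b-z)\,\|\V_ST(z)\|_{\HS}\,dz .
\end{align*}
The window and the argument are separated on the left, and the window need not be admissible. Fixing one point $b$ therefore gives the injectivity of $\V_S$, the lower estimate in (ii) on all of $\mathfrak{S}'$, and, for $T=S$, the inclusion $\A_v\subset\M^1_v$. For the remaining statements we write $T$ as an integral of rank one operators. The reproducing equation then only has to be checked on a shifted Gaussian, which lies in $L^2(\R^d)$.

Several ingredients are borrowed. The function $\rho_T$ appears in \cite[Remark 5.2]{DLMS} and, up to an adjoint and a reflection, in \cite{GZ}. For function arguments, the upper estimate \eqref{upper} below is in \cite[Section 3.2]{GZ}. The scalar identity behind the lower bound is a form of the known formula for the STFT of an STFT (cf.\ \cite{CG}), and related arguments are familiar from the theory of Feichtinger's algebra \cite[Section 12.1]{Gr}, \cite{Ja}. Viewing the reproducing equation as a projection goes back to \cite{FG}. Our contribution is the shorter route from these ingredients to Theorem \ref{main}.

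\section{Preliminaries}

Brackets are antilinear in the second argument. Integrals without a stated domain are over $\R^{2d}$. For a vector-valued function $\Psi$ we write $|\Psi|$ for the scalar function $z\mapsto\|\Psi(z)\|$, and we put $\check F(z)=F(-z)$.

\subsection{Time-Frequency Analysis Basics}
For $z=(x,\omega)$ let $\pi(z)f(y)=e^{2\pi i\omega\cdot y}f(y-x)$. Up to unimodular factors, $\pi(z)\pi(z')$ equals $\pi(z+z')$ and $\pi(z)^*$ equals $\pi(-z)$. We set $\varphi_0(y)=2^{d/4}e^{-\pi|y|^2}$ and $\varphi_a=\pi(a)\varphi_0$, so that $|\langle\varphi_a,\varphi_b\rangle|=\gamma(a-b)$.

For $u,g\in L^2=L^2(\R^d)$, the STFT $V_gu(z)=\langle u,\pi(z)g\rangle$ is the image of $u(y)\overline{g(y')}$ under
\begin{align*}
 \mathcal{U}F(x,\omega)=\int_{\R^d}F(y,y-x)e^{-2\pi i\omega\cdot y}\,dy .
\end{align*}
This is a change of variables followed by a partial Fourier transform, so it is unitary on $L^2(\R^{2d})$ and an automorphism of the Schwartz space $\Sch(\R^{2d})$. Unitarity gives Moyal's identity
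\begin{align}\label{moyal}
 \langle V_gu,V_{g'}f\rangle=\langle u,f\rangle\langle g',g\rangle .
\end{align}

We recall the standard extension to distributions (cf.\ \cite[Section 1.4]{Fo}). For every $g\in L^2$, the adjoint $V_g^*\Phi=\int_{\R^d}(\mathcal{U}^{-1}\Phi)(\cdot,y')g(y')\,dy'$ maps $\Sch(\R^{2d})$ continuously into $\Sch=\Sch(\R^d)$. Hence
\begin{align}\label{dist}
 \langle V_gu,\Phi\rangle:=\langle u,V_g^*\Phi\rangle
\end{align}
defines $V_gu\in\Sch'(\R^{2d})$ for all $u\in\Sch'$. When $g\in\Sch$, this is the usual function $\langle u,\pi(z)g\rangle$. Since \eqref{moyal} says that $V_g^*V_{g'}f=\langle g,g'\rangle f$, it remains true for $u\in\Sch'$, $g\in L^2$ and $f,g'\in\Sch$.

Two instances of \eqref{moyal} will be needed. Taking $g=g'=\varphi_0$ gives
\begin{align}\label{res1}
 \int\langle u,\varphi_a\rangle\langle\varphi_a,f\rangle\,da=\langle u,f\rangle
\end{align}
for $(u,f)$ in $L^2\times L^2$ or $\Sch'\times\Sch$. Taking $g=g'=Se_n$, with $S\in\HS$ and $\{e_n\}$ an orthonormal basis, and summing over $n$ gives the well-known formula \cite{We,Sk}
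\begin{align}\label{res2}
 \int\langle S^*\pi(w)^*u,S^*\pi(w)^*f\rangle\,dw=\|S\|_{\HS}^2\langle u,f\rangle,\qquad u,f\in L^2 .
\end{align}
The sum and the integral are interchanged by positivity when $u=f$, and the general case follows by polarisation.

\subsection{Weights and Mixed-Norm Spaces}
Throughout, $v$ and $m$ are positive measurable functions on $\R^{2d}$, the weight $v$ is even and polynomially bounded, and
\begin{align*}
 v(z+w)\le v(z)v(w),\qquad m(z+w)\le C_m\,v(z)m(w).
\end{align*}
It follows that $v\ge1$, that $1/m$ is $v$-moderate, and that $m$ and $1/m$ are polynomially bounded. The norm of $F$ in $\Lpq$ is obtained from $Fm$ by taking the $L^p$ norm in $x$ and then the $L^q$ norm in $\omega$. A strongly measurable $B$-valued function $\Psi$ belongs to $\Lpq(\R^{2d};B)$ if $|\Psi|\in\Lpq$.

By H\"older's inequality, $\Phi\mapsto\int|F\Phi|$ is a continuous seminorm on $\Sch(\R^{2d})$ for each $F\in\Lpq$. Translation by $z$ has norm at most $C_mv(z)$ on $\Lpq$, so Minkowski's inequality gives Young's inequality
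\begin{align}\label{young}
 \|G*F\|_{\Lpq}\le C_m\|G\|_{L^1_v}\|F\|_{\Lpq}.
\end{align}

\begin{remark}
Evenness of $v$ is the usual convention, and is used tacitly in \cite{DLMS}. It is no restriction in (ii) and (iii). Indeed $|\V_SS|$ is even, so replacing $v$ by $\max(v,\check v)$ leaves $\A_v$ unchanged and keeps $m$ moderate.
\end{remark}

\subsection{Operators and Twisted Convolutions}
The space $\mathfrak{S}'$ consists of the continuous operators $T:\Sch\to\Sch'$, with adjoints defined by $\langle T^*f,h\rangle=\overline{\langle Th,f\rangle}$. The rank one operator $f\otimes g$ sends $h$ to $\langle h,g\rangle f$, and $\|f\otimes g\|_{\HS}=\|f\|_{L^2}\|g\|_{L^2}$.

The twisted convolution of operator-valued functions is
\begin{align*}
 F\natural H(z)=\int H(z-z')F(z')\,e^{-2\pi ix'\cdot(\omega-\omega')}\,dz',\qquad z'=(x',\omega').
\end{align*}
Since $\pi(z)^*\pi(z')=e^{-2\pi ix'\cdot(\omega-\omega')}\pi(z-z')^*$, we have, as in \cite[Section 4]{DLMS},
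\begin{align}\label{P}
 P\Psi(z):=\Psi\natural\V_SS(z)=\int K(z,w)\Psi(w)\,dw,\qquad K(z,w):=S^*\pi(z)^*\pi(w)S .
\end{align}
Here $\|K(z,w)\|_{\HS}=|\V_SS|(z-w)$. Thus for $S\in\A_v$ the operator $P$ is bounded on $\Lpq(\R^{2d};\HS)$, by \eqref{young}.

\section{The Operator STFT}

For arbitrary $T\in\mathfrak{S}'$ the product $S^*\pi(z)^*T$ needs an interpretation. We read it through its matrix coefficients, which for bounded $T$ are $\langle S^*\pi(z)^*Th,g\rangle=V_{Sg}(Th)(z)$. This imposes no prior condition on $T$.

\begin{definition}\label{def}
Let $S\in\HS$, $T\in\mathfrak{S}'$ and $\Psi\in\Lpq(\R^{2d};\HS)$. We write $\V_ST=\Psi$ if
\begin{align*}
 \langle\Psi(\cdot)h,g\rangle=V_{Sg}(Th)\quad\text{in }\Sch'(\R^{2d}),\qquad\text{for all }g,h\in\Sch .
\end{align*}
The statement $\V_ST\in\Lpq(\R^{2d};\HS)$ means that such a $\Psi$ exists. By separability it is unique almost everywhere.
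\end{definition}

For the Gaussian window this reads $\V_{S_0}T(a)=\varphi_0\otimes T^*\varphi_a$. Hence $T\in\M^{p,q}_m$ exactly when the lower semicontinuous function
\begin{align*}
 \rho_T(a)=\|T^*\varphi_a\|_{L^2}=\sup\{|\langle Th,\varphi_a\rangle|:h\in\Sch,\ \|h\|_{L^2}=1\}\in[0,\infty]
\end{align*}
lies in $\Lpq$, and $\|T\|_{\M^{p,q}_m}=\|\rho_T\|_{\Lpq}$.

\subsection{A Lower Bound for Every Window}

\begin{lemma}\label{lowerlemma}
Let $S\in\HS$ and $T\in\mathfrak{S}'$ satisfy $\V_ST\in\Lpq(\R^{2d};\HS)$. Then, with the convention $0\cdot\infty=0$,
\begin{align}\label{lower}
 \rho_S(b)\,\rho_T(a)\le(\gamma*|\V_ST|)(a-b),\qquad a,b\in\R^{2d}.
\end{align}
\end{lemma}

\begin{proof}
Let $g,h\in\Sch$ be unit vectors in $L^2$. By \eqref{moyal},
\begin{align*}
 \langle Th,\varphi_a\rangle\langle\varphi_b,Sg\rangle
 =\langle V_{Sg}(Th),V_{\varphi_b}\varphi_a\rangle
 =\int\langle\V_ST(z)h,g\rangle\,\overline{V_{\varphi_b}\varphi_a(z)}\,dz .
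\end{align*}
Since $|V_{\varphi_b}\varphi_a(z)|=\gamma(a-b-z)$, the integral has modulus at most $(\gamma*|\V_ST|)(a-b)$. Take the supremum over $g$ and $h$.
\end{proof}

\subsection{Integrals of Rank One Operators}
Every $t\in\Lpq(\R^{2d};L^2)$ defines an operator $T_t=\int\varphi_a\otimes t(a)\,da$ through
\begin{align*}
 \langle T_th,f\rangle:=\int\langle h,t(a)\rangle\langle\varphi_a,f\rangle\,da,\qquad f,h\in\Sch .
\end{align*}
The integral is bounded by $\|h\|_{L^2}\int|t|\,|V_{\varphi_0}f|$, so $T_t\in\mathfrak{S}'$. Every $T\in\M^{p,q}_m$ has this form, since \eqref{res1} with $u=Th$ says that
\begin{align}\label{expand}
 T=T_t\quad\text{for } t(a)=T^*\varphi_a,\qquad |t|=\rho_T .
\end{align}
This $t$ is measurable because its inner products with Schwartz functions are continuous. In particular $\rho_T$ vanishes almost everywhere only if $T=0$. Also $\M^1_v\subset\HS$, since for $\rho_T\in L^1$ the integral converges in $\HS$.

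For a window $S$ we put
\begin{align*}
 k(z,a):=S^*\pi(z)^*\varphi_a\in L^2,\qquad\text{so that}\quad\|k(z,a)\|_{L^2}=\rho_S(a-z).
\end{align*}
The transform of $\varphi_a\otimes\xi$ is $k(\cdot,a)\otimes\xi$, and the next lemma integrates this formula.

\begin{lemma}\label{upperlemma}
Let $S\in\M^1_v$ and $t\in\Lpq(\R^{2d};L^2)$. Then $\V_ST_t\in\Lpq(\R^{2d};\HS)$, and almost everywhere
\begin{align}\label{upper}
 \V_ST_t(z)=\int k(z,a)\otimes t(a)\,da,\qquad |\V_ST_t|\le\check\rho_S*|t| .
\end{align}
\end{lemma}

\begin{proof}
The norm of the integrand has integral $(\check\rho_S*|t|)(z)$. By \eqref{young}, the Bochner integral therefore defines some $\Psi\in\Lpq(\R^{2d};\HS)$ with $|\Psi|\le\check\rho_S*|t|$. For $g,h\in\Sch$ and $\Phi\in\Sch(\R^{2d})$, Fubini's theorem applies because $\int(\check\rho_S*|t|)\,|\Phi|<\infty$, and gives
\begin{align*}
 \int\langle\Psi(z)h,g\rangle\overline{\Phi(z)}\,dz
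 =\int\langle h,t(a)\rangle\langle V_{Sg}\varphi_a,\Phi\rangle\,da
 =\langle T_th,V_{Sg}^*\Phi\rangle .
\end{align*}
By \eqref{dist} this means $\V_ST_t=\Psi$.
\end{proof}

\begin{remark}
For $S\in\M^1_v$ and $T\in\M^{p,q}_m$, formulas \eqref{expand} and \eqref{upper} give
\begin{align*}
 \langle\V_ST(z)h,g\rangle=\int\langle Th,\varphi_a\rangle\langle\varphi_a,\pi(z)Sg\rangle\,da .
\end{align*}
This is the usual pairing of $Th\in M^{p,q}_m\subset(M^1_v)'$ with $\pi(z)Sg\in M^1_v$. So Definition \ref{def} agrees with the composition $S^*\pi(z)^*T$ used in \cite{DLMS}.
\end{remark}

\section{Coorbit Spaces for Operators}

\subsection{Equivalent Norms}

\begin{proof}[Proof of Theorem \ref{main} (i) and (ii)]
Let $S\in\HS$ be non-zero, and fix $b$ with $\rho_S(b)>0$. If $T\in\mathfrak{S}'$ and $\V_ST\in\Lpq(\R^{2d};\HS)$, then \eqref{lower} and \eqref{young} show that $T\in\M^{p,q}_m$, with
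\begin{align}\label{normlower}
 \|T\|_{\M^{p,q}_m}\le C_m\frac{\|\gamma(\cdot-b)\|_{L^1_v}}{\rho_S(b)}\,\|\V_ST\|_{\Lpq}.
\end{align}
Conversely, if $S\in\M^1_v$ and $T\in\M^{p,q}_m$, then \eqref{expand}, \eqref{upper} and \eqref{young} show that $\V_ST\in\Lpq(\R^{2d};\HS)$, with
\begin{align}\label{normupper}
 \|\V_ST\|_{\Lpq}\le C_m\|S\|_{\M^1_v}\|T\|_{\M^{p,q}_m}.
\end{align}
For $T=S$, $p=q=1$ and $m=v$, these two statements are the two inclusions in (i). Given (i), the general statements are (ii).
\end{proof}

The classification of operator windows for the modulation spaces, \cite[Corollary 1.4]{DLMS}, is the rank one case.

\begin{corollary}
A non-zero bounded operator $S$ belongs to $\A_v$ if and only if $\|S^*\pi(\cdot)^*f\|_{\Lpq(\R^{2d};L^2)}$ is an equivalent norm on $M^{p,q}_m(\R^d)$ for all $1\le p,q\le\infty$ and all $v$-moderate $m$.
\end{corollary}

\begin{proof}
If $S\in\A_v$, apply (ii) to $T=f\otimes\varphi_0$, for which $\rho_T=|V_{\varphi_0}f|$. Conversely, take $f=\varphi_0$, $p=q=1$ and $m=v$. Since $\|S^*\pi(z)^*\varphi_0\|_{L^2}=\rho_S(-z)$, we get $S\in\M^1_v=\A_v$.
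\end{proof}

\subsection{The Correspondence Principle}

\begin{proof}[Proof of Theorem \ref{main} (iii)]
Let $X=\Lpq(\R^{2d};\HS)$. By (ii), $\V_S:\M^{p,q}_m\to X$ is injective, and it is isometric for the norm defined by $S$. We must show that its range is the set of fixed points of $P$. As $P$ is bounded, this set is closed, so completeness will follow.

The kernels $K$ and $k$ satisfy
\begin{align}\label{kernels}
 \int K(z,w)k(w,a)\,dw=k(z,a),\qquad \int k(z,a)\otimes k(w,a)\,da=K(z,w).
\end{align}
Both integrals converge absolutely, since $k$ is bounded and $|\V_SS|,\rho_S\in L^1$. Paired with $g\in L^2$, the first identity is \eqref{res2} for $u=\varphi_a$ and $f=\pi(z)Sg$. Applied to $h$ and paired with $g$, the second is \eqref{res1} for $u=\pi(w)Sh$ and $f=\pi(z)Sg$.

Let $T\in\M^{p,q}_m$, and write $T=T_t$ as in \eqref{expand}. By \eqref{upper} and the first identity,
\begin{align*}
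 P\V_ST(z)=\iint \big(K(z,w)k(w,a)\big)\otimes t(a)\,dw\,da=\int k(z,a)\otimes t(a)\,da=\V_ST(z).
\end{align*}
So every element of the range is a fixed point.

Now let $\Psi\in X$, and put
\begin{align}\label{t}
 t(a):=\int\Psi(w)^*k(w,a)\,dw .
\end{align}
Then $|t|\le\rho_S*|\Psi|\in\Lpq$, so $T_t\in\M^{p,q}_m$ by Lemma \ref{upperlemma} and (ii). By the second identity and \eqref{upper},
\begin{align*}
 P\Psi(z)=\iint k(z,a)\otimes\big(\Psi(w)^*k(w,a)\big)\,dw\,da=\int k(z,a)\otimes t(a)\,da=\V_ST_t(z).
\end{align*}
So $P\Psi$ lies in the range, and in particular every fixed point does.

The two double integrals are dominated by $|\V_SS|*\check\rho_S*\rho_T$ and $\check\rho_S*\rho_S*|\Psi|$ respectively. These functions lie in $\Lpq$ by \eqref{young}, which justifies both uses of Fubini's theorem for almost every $z$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{remark}
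The constants of \cite[Proposition 5.13]{DLMS} can also be read off. For $t$ as in \eqref{t}, Fubini's theorem and \eqref{res1} give $T_t^*\varphi_b=\int\langle\varphi_b,\varphi_a\rangle t(a)\,da=t(b)$ almost everywhere. If $\Psi=\V_ST$ then $T_t=T$ by injectivity, and hence $\rho_T\le\rho_S*|\V_ST|$. For $\|S\|_{\HS}=1$, the constant in \eqref{normlower} may therefore be replaced by $C_m\|S\|_{\M^1_v}$, the constant in \eqref{normupper}.
\end{remark}

\subsection{Duality}
The duality statement accompanying the theorem in \cite{DLMS} follows in the same way as there. We use one standard fact, which was not needed above: for $p,q<\infty$ with conjugate exponents $p',q'$, the dual of $X=\Lpq(\R^{2d};\HS)$ is $X'=L^{p',q'}_{1/m}(\R^{2d};\HS)$ under the pairing $\int\langle\Psi(z),\Theta(z)\rangle_{\HS}\,dz$ \cite{BP,GU}.

\begin{corollary}
Let $1\le p,q<\infty$, and let $S\in\A_v$ be non-zero. Then $(\M^{p,q}_m)'\cong\M^{p',q'}_{1/m}$ under the pairing $\int\langle\V_ST(z),\V_SR(z)\rangle_{\HS}\,dz$.
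\end{corollary}

\begin{proof}
We may assume $\|S\|_{\HS}=1$. The proof of (iii) shows that $P$ is a bounded projection of $X$ onto $\V_S(\M^{p,q}_m)$, and of $X'$ onto $\V_S(\M^{p',q'}_{1/m})$. Since $K(z,w)^*=K(w,z)$, the second projection is the adjoint of the first. The dual of the range of a bounded projection is isomorphic to the range of its adjoint, by $\ell\mapsto\ell\circ P$.
\end{proof}

\section{Final Remarks}
The proof of Theorem \ref{main} makes no use of the inner product on the target space $\HS$. Lemma \ref{lowerlemma} only needs the operator norm of $\V_ST(z)$, while Lemma \ref{upperlemma} bounds its trace norm, because the integrand has rank one. The same proof therefore gives the theorem with values in any Schatten class $\mathcal{S}^r$, $1\le r<\infty$, or in the compact operators, the window still being normalised in $\HS$. The spaces $\A_v$ and $\M^{p,q}_m$ do not change. This was observed for the window $S_0$ in \cite[Remark 5.6]{DLMS}, and it thus holds for all admissible windows. The atomic decompositions of \cite[Section 6]{DLMS} are applications of the coorbit structure, and we have not revisited them.

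\begin{thebibliography}{99}

\bibitem{BP} A.~Benedek and R.~Panzone. The spaces $L^p$, with mixed norm. \emph{Duke Math. J.}, 28:301--324, 1961.

\bibitem{CG} E.~Cordero and K.~Gr\"ochenig. Time-frequency analysis of localization operators. \emph{J. Funct. Anal.}, 205:107--131, 2003.

\bibitem{DKLM} M.~D\"orfler, L.~K\"ohldorfer, F.~Luef, and H.~McNulty. Approximation properties of operator coorbit spaces and sparsity classes. arXiv:2509.16440, 2025.

\bibitem{DLMS} M.~D\"orfler, F.~Luef, H.~McNulty, and E.~Skrettingland. Time-frequency analysis and coorbit spaces of operators. arXiv:2210.04844, 2022.

\bibitem{Fe} H.~G. Feichtinger. Modulation spaces on locally compact abelian groups. Technical report, University of Vienna, 1983.

\bibitem{FG} H.~G. Feichtinger and K.~Gr\"ochenig. Banach spaces related to integrable group representations and their atomic decompositions, I. \emph{J. Funct. Anal.}, 86:307--340, 1989.

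\bibitem{Fo} G.~B. Folland. \emph{Harmonic Analysis in Phase Space}. Princeton University Press, 1989.

\bibitem{GU} N.~E. Gretsky and J.~J. Uhl, Jr. Bounded linear operators on Banach function spaces of vector-valued functions. \emph{Trans. Amer. Math. Soc.}, 167:263--277, 1972.

\bibitem{Gr} K.~Gr\"ochenig. \emph{Foundations of Time-Frequency Analysis}. Birkh\"auser, Boston, 2001.

\bibitem{GZ} W.~Guo and G.~Zhao. A note on the operator window of modulation spaces. arXiv:2208.00340, 2022.

\bibitem{Ja} M.~S. Jakobsen. On a (no longer) new Segal algebra: a review of the Feichtinger algebra. \emph{J. Fourier Anal. Appl.}, 24:1579--1660, 2018.

\bibitem{KB} L.~K\"ohldorfer and P.~Balazs. Localization of operator-valued frames. arXiv:2503.24170, 2025.

\bibitem{Sk} E.~Skrettingland. Equivalent norms for modulation spaces from positive Cohen's class distributions. \emph{J. Fourier Anal. Appl.}, 28(2), 2022. arXiv:2006.03245.

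\bibitem{We} R.~F. Werner. Quantum harmonic analysis on phase space. \emph{J. Math. Phys.}, 25:1404--1411, 1984.

\end{thebibliography}

\end{document}
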